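\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GN}{\mathtt{G}_N}
\newcommand{\Pat}{\mathtt{P}}
\newcommand{\Ed}{\mathtt{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

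\title{Strong Gaussian approximation and a sharp functional central limit
theorem for the subgraph counts of\\ dynamic Erd\H{o}s--R\'enyi random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a vector of subgraph counts in a random graph whose edges switch on and
off as independent copies of one process. Hazra, Kriukov and Mandjes proved a
functional central limit theorem for this vector under two conditions, which
bound the probabilities of one switch and of two switches in a short interval.
We replace both by a condition on the covariance function of a single edge.
Apart from degenerate cases and extremely fast switching, this condition is
necessary and sufficient. We also obtain a rate. Under the one-switch condition
alone, the counts can be coupled with a Gaussian process, uniformly in time,
with expected error $\Phi_N^{-1/4}$ up to logarithms, where $\Phi_N$ is the order
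of the expected count of the rarest subgraph. The exponent $1/4$ is optimal for
every graph and at every edge density.

\medskip\noindent\emph{MSC2020:} 05C80; 60F17; 60F05.
\end{abstract}

\section{Introduction}

Many networks gain and lose links while they are being observed. A basic model
for this is the dynamic Erd\H{o}s--R\'enyi random graph, in which each pair among
$N$ vertices is switched on and off by its own copy of a $\{0,1\}$-valued process
$a_N(\cdot)$. At a fixed time one sees the classical random graph, with an edge
probability of some order $\varrho_N$. This paper concerns the trajectories of
the numbers of copies of finitely many fixed graphs.

\medskip

The fluctuations at a fixed time are well understood. Let $\Phi_N$ be the minimum
of $N^{v}\varrho_N^{e}$ over the subgraphs, with $v$ vertices and $e\geqslant1$
edges, of the graphs being counted. For edge probabilities bounded away from one,
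Ruci\'nski \cite{Ruc} showed that a count is asymptotically normal exactly when
$\Phi_N\to\infty$. Barbour, Karo\'nski and Ruci\'nski \cite{BKR} obtained the
Wasserstein rate $\Phi_N^{-1/2}$.

At the process level, Janson \cite{Jan90,Jan94} treated the graph in which edges
arrive and never leave. Kasprzak \cite{Kas} and D\"obler and Kasprzak \cite{DK}
gave bounds, for smooth test functionals, on edge and two-star counts in a dense
graph whose vertex set grows. The work closest to ours is that of Hazra, Kriukov
and Mandjes \cite[Theorem 4.1]{HKM}, who allow general on--off dynamics. They
prove a joint functional central limit theorem when $\Phi_N\to\infty$, the scaled
mean and covariance of $a_N(\cdot)$ converge, and, for all
$r\leqslant s\leqslant t$,
\begin{align}
\pk{a_N(s)\neq a_N(t)}&\leqslant \mathfrak C\,\varrho_N(t-s),\label{one}\\
\pk{a_N(r)\neq a_N(s),\ a_N(s)\neq a_N(t)}&\leqslant
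\mathfrak C\,\varrho_N(t-r)^2.\label{two}
\end{align}
Counterparts have since been found for a voter model \cite{BK} and for a random
connection model \cite{HKMO}. These three theorems give sufficient conditions and
no rate. Moreover, \eqref{two} excludes natural dynamics, such as Weibull or gamma
on-times with shape parameter below one.

\medskip

We strengthen the theorem of \cite{HKM} in three ways.
\begin{itemize}
\item[$\circ$] We find the exact condition for convergence to a continuous
Gaussian process: the Gaussian process with the covariance of a single edge has
to be asymptotically equicontinuous (Theorem~\ref{fclt}). In particular,
\eqref{two} can be deleted, and $t-s$ in \eqref{one} can be replaced by
$(\log(3T/(t-s)))^{-\beta}$, with $T$ the time horizon, for any $\beta>1$ but not
for $\beta=1$. Here the mean number of switches may be as large as
$\varrho_N\exp(\Phi_N^{c})$.
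\item[$\circ$] We replace weak convergence by a non-asymptotic coupling in the
uniform norm (Theorem~\ref{main}). Under \eqref{one} alone its expected error is
$\Phi_N^{-1/4}$ times a power of $\log\Phi_N$. Under the $\alpha$-H\"older version
of \eqref{one} the exponent is $\alpha/(2+2\alpha)$ (Corollary~\ref{rate}).
\item[$\circ$] We show that these exponents cannot be improved, whichever graph is
counted and whatever the density (Theorem~\ref{lower}).
\end{itemize}

The proofs build on several known ideas. We use Janson's orthogonal decomposition
\cite{Jan94} and resample one edge at a time, as in \cite{RR,DP}. Interpolating
towards a Gaussian law and moving derivatives onto the Gaussian density is the
approach of \cite{LNP,Bon,FK23} to Euclidean Wasserstein bounds. Adding a little
Gaussian noise to cope with a singular covariance is a device also used in
\cite{FSWW}; for other Gaussian couplings of high-dimensional sums see
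\cite{Zhai,CMU}. Our comparison of oscillations uses the smooth maximum as in
\cite{CCK} and the symmetry argument of \cite{FK22}; see \cite{IK} for related
results on $U$-statistics. For the edge count with $N$-independent dynamics, the
link with a Gaussian process belongs to the theory of Donsker classes of sets
\cite{Tal}. The main new ingredient is Lemma~\ref{moments}(ii). It measures the
fluctuations of the resampling covariance against the covariance of the counts
themselves, and it is responsible for the optimal exponent.

\medskip

\noindent\emph{Notation ---} Vectors are set in bold, and $|\cdot|$, $|\cdot|_1$,
$|\cdot|_\infty$ are their Euclidean, $\ell^1$ and maximum norms. For matrices,
$\|\cdot\|$ and $\|\cdot\|_{\rm HS}$ are the operator and Hilbert--Schmidt norms,
and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. The $L^q$ norm of
a random variable is $\|\cdot\|_q$. For a function $x$ on $[0,T]$ we put
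$\osc(x,\delta)=\sup_{|s-t|\leqslant\delta}|x(s)-x(t)|$. Unless stated otherwise,
the constants $c,C>0$ depend only on the graphs being counted and on the number
$p_+$ below. They may change from line to line.

\medskip

\noindent\emph{Outline ---} Section~\ref{s:model} describes the edge processes,
Section~\ref{s:graphs} fixes the graph notation, and Section~\ref{s:main} states
the results. Section~\ref{s:proof} reduces Theorems~\ref{main} and~\ref{fclt} to
three lemmas, which are proved in Sections~\ref{s:moments}--\ref{s:osc}.
Section~\ref{s:lower} proves the lower bound. Auxiliary proofs are collected in
Appendix~\ref{s:app}.

\section{Model}\label{s:model}

Fix $T>0$. Every edge $e$ of the complete graph $K_N$ carries an independent copy
$a_e(\cdot)$ of a $\{0,1\}$-valued c\`adl\`ag process $(a_N(t))_{t\in[0,T]}$. The
graph $G_N(t)$ consists of the edges with $a_e(t)=1$. Given $\varrho_N\in(0,1]$,
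we work with the scaled quantities
\[
\bar p_N(t)=\frac{\E a_N(t)}{\varrho_N},\qquad
\bar\kappa_N(s,t)=\frac{\Cov(a_N(s),a_N(t))}{\varrho_N},\qquad
\mu_N(I)=\frac{\E\,\#\{\text{switches of $a_N$ in $I$}\}}{\varrho_N},
\]
and $\Lambda_N=\mu_N((0,T])$. The first assumption is in force throughout. The
second is needed only for passing to a limit.

\begin{ass}\label{ass1}
There is $p_+\geqslant1$ with $\bar p_N(t)\leqslant p_+$ for all $N$ and $t$, and
$\Lambda_N<\infty$ for each $N$.
\end{ass}

\begin{ass}\label{ass2}
The functions $\bar p_N$ and $\bar\kappa_N$ converge uniformly to continuous
functions $p_\star$ and $\kappa_\star$.
\end{ass}

Let $Z_N(\cdot)$ be a centered Gaussian process with covariance $\bar\kappa_N$, and
set
\[
\omega_N(\delta)=\E\osc(Z_N,\delta)+\osc(\bar p_N,\delta).
\]
The condition that takes the place of \eqref{one} and \eqref{two} is
\begin{equation}\label{G}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\omega_N(\delta)=0.
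\end{equation}
For rates we also consider, with $\alpha\in(0,1]$, the H\"older condition
\begin{equation}\label{holder}
\pk{a_N(s)\neq a_N(t)}\leqslant\mathfrak C\,\varrho_N|t-s|^\alpha
\qquad\text{for all }s,t,N.
\end{equation}

\begin{remark}\label{dudley}
We recall Dudley's theorem \cite[Corollary 2.2.8]{VW}. Let $Y$ be a centered
Gaussian process with $\|Y(s)-Y(t)\|_2\leqslant \mathsf d(s,t)$, where $\mathsf d$
is a pseudometric with covering numbers $\mathsf n(u)$. If the integral below is
finite, then $Y$ has a uniformly $\mathsf d$-continuous version, and
\[
\E\sup_{\mathsf d(s,t)\leqslant r}|Y(s)-Y(t)|\leqslant
C\int_0^r\sqrt{\log(1+\mathsf n(u))}\,du .
\]
The pseudometric $\mathsf d(s,t)=\mu_N((s,t])^{1/2}$ has
$\mathsf n(u)\leqslant1+\Lambda_N/u^2$, and its uniformly continuous functions are
c\`adl\`ag. Since $\pk{a_N(s)\ne a_N(t)}\leqslant\varrho_N\mu_N((s,t])$, the process
$Z_N$ has a c\`adl\`ag version and $\omega_N$ is finite. We always use such
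versions.\hfill$\Diamond$
\end{remark}

The following criteria are proved in the appendix.

\begin{prop}\label{criteria}
\begin{itemize}
\item[\rm(i)] If $\pk{a_N(s)\ne a_N(t)}\leqslant\mathfrak C\varrho_N
(\log(3T/|t-s|))^{-\beta}$ for some $\beta>1$ and all $s\neq t$ and $N$, then
\eqref{G} holds.
\item[\rm(ii)] Under \eqref{holder},
$\omega_N(T/n)\leqslant Cn^{-\alpha/2}\sqrt{\log 2n}$ for all $n\geqslant1$, with
$C=C(\alpha,\mathfrak C,T)$. If $\alpha=1$, then also
$\Lambda_N\leqslant\mathfrak CT$.
\item[\rm(iii)] If $\varrho_N=1$, and $a_N(\cdot)$ is stochastically continuous and
does not depend on $N$, then Assumption~\ref{ass2} and \eqref{G} hold.
\end{itemize}
\end{prop}

\begin{example}\label{renewal}
Let $\varrho_N\to0$, and let $a_N(\cdot)$ be a stationary alternating renewal
process. Its on-times have an arbitrary distribution function $F$ on $(0,\infty)$
with mean one, and its off-times are exponential with mean $1/\varrho_N-1$. Then
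$\bar p_N=1$ and $\mu_N(dt)=2\,dt$, so \eqref{one} holds. An off-period ends within
time $T$ with probability $O(\varrho_N)$, so Assumption~\ref{ass2} holds with
$\kappa_\star(s,t)=\int_{|t-s|}^\infty(1-F(x))\,dx$. For three times at small equal
spacings $h$, the left side of \eqref{two} is at least
$c\varrho_N\int_0^h(F(x+h)-F(x))\,dx$. If $F(x)\sim c'x^\beta$ as $x\downarrow0$,
this has order $\varrho_Nh^{1+\beta}$. Hence \eqref{two} fails for
$\beta<1$.\hfill$\clubsuit$
\end{example}

\begin{example}\label{walsh}
The following family provides our lower bounds. Let $n=2^r$ and
$0<\theta\leqslant1/(2n)$, and identify $\{0,\dots,n-1\}$ with $\mathbb F_2^r$. Take
three independent variables: a Bernoulli variable $\xi$ with mean $\varrho_N/2$, a
uniform variable $U$ on $(0,1)$, and a mark $\zeta\in\mathbb F_2^r$ with
$\pk{\zeta=y}=\theta$ for each $y\ne0$. Put
\[
a_N(t)=\xi\,\I\{\zeta\cdot j(t)=0\},\qquad j(t)=\lfloor nt/T+U\rfloor\bmod n .
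\]
The path is constant unless $\xi=1$ and $\zeta\neq0$. Therefore
\begin{equation}\label{walshbound}
\pk{a_N(s)\ne a_N(t)}\leqslant\varrho_N\,n\theta\min(1,n|t-s|/T),\qquad
\Lambda_N\leqslant n^2\theta .
\end{equation}
If $n\theta\to0$ and $\varrho_N\to\varrho_\infty$, then Assumption~\ref{ass2} holds
with $p_\star=1/2$ and $\kappa_\star=1/2-\varrho_\infty/4$.\hfill$\clubsuit$
\end{example}

\section{Graph notations}\label{s:graphs}

\begin{itemize}
\item[$\circ$] A graph $g$ has edge set $\Ed(g)$. Its numbers of vertices, edges
and automorphisms are $\cV(g)$, $\cE(g)$ and $\cA(g)$. Unions and intersections of
graphs act on both vertices and edges. A set of edges is identified with the graph
formed by these edges and their endpoints.

\item[$\circ$] $\GN(g)$ is the set of copies of $g$ in $K_N$, so
$|\GN(g)|=N!/((N-\cV(g))!\,\cA(g))$. The number of copies of $g$ in $H$ is
$\cS(H,g)$. The set $\Pat(H)$ of \emph{patterns} of $H$ consists of the isomorphism
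types of the non-empty edge sets of $H$.

\item[$\circ$] We put
\[
M_N(g)=N^{\cV(g)}\varrho_N^{\cE(g)},\qquad
\Phi_N(H)=\min\{M_N(g)\colon g\subset H,\ \cE(g)\geqslant1\}.
\]
The minimum is attained in $\Pat(H)$. These quantities correspond to
$1/\mathcal F_N(g)$ and $1/\mathcal F_N^{\rm opt}(H)$ in \cite{HKM}. For all graphs,
including those without edges or vertices,
\begin{equation}\label{modular}
M_N(g\cup g')\,M_N(g\cap g')=M_N(g)\,M_N(g').
\end{equation}

\item[$\circ$] We fix graphs $H_1,\dots,H_m$, each with at least one edge, and set
\[
k=\max_i\cE(H_i),\qquad \Phi_N=\min_i\Phi_N(H_i),\qquad
\Pat=\bigcup_i\Pat(H_i).
\]
Note that $\Phi_N(g)\geqslant\Phi_N(H_i)\geqslant\Phi_N$ for $g\in\Pat(H_i)$. We take
$N\geqslant3\max_i\cV(H_i)$ and assume that no $H_i$ has isolated vertices. This
loses nothing, since $r$ isolated vertices only multiply the normalized count
\eqref{Xstar} by a deterministic factor that is at most one and tends to $1/r!$.

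\item[$\circ$] For $g\in\Pat$ and any set $U$ of edges of $K_N$,
\begin{equation}\label{overlap}
\sum_{\gamma\in\GN(g)\colon \Ed(\gamma)\cap U\ne\varnothing}
\varrho_N^{|\Ed(\gamma)\setminus U|}\leqslant C|U|^k\,\frac{M_N(g)}{\Phi_N(g)} .
\end{equation}
Indeed, there are at most $|U|^k$ choices for $Q=\Ed(\gamma)\cap U$. Each lies in at
most $CN^{\cV(g)-\cV(Q)}$ copies of $g$, and so contributes at most
$CM_N(g)/M_N(Q)$.
\end{itemize}

\section{Main results}\label{s:main}

Let $X_{N,i}(t)$ be the number of copies of $H_i$ in $G_N(t)$. The process
$\vk X_N^\star(\cdot)$ has components
\begin{equation}\label{Xstar}
X^\star_{N,i}(t)=\frac{\sqrt{\Phi_N(H_i)}}{M_N(H_i)}
\bigl(X_{N,i}(t)-\E X_{N,i}(t)\bigr),\qquad i=1,\dots,m.
\end{equation}
Let $\vk Y_N(\cdot)$ be the centered Gaussian process with the same covariance; it is
written out in \eqref{Y}. For c\`adl\`ag processes we use the distance
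\[
\cW(\vk X,\vk Y)=\inf\E\sup_{t\in[0,T]}|\vk X(t)-\vk Y(t)|_\infty ,
\]
where the infimum is over all couplings.

\begin{theo}\label{main}
Let $\Phi_N\geqslant3$. For every integer $1\leqslant n\leqslant\Phi_N$,
\[
\cW(\vk X_N^\star,\vk Y_N)\leqslant C\left(
\bigl(1+\omega_N(T)\bigr)\,\omega_N\Bigl(\frac Tn\Bigr)
+\sqrt{\frac n{\Phi_N}}\,\log^{2k+1}\Phi_N
+\frac{\log^{k+1}(\Phi_N+\Lambda_N)}{\Phi_N^{1/4}}\right),
\]
where $C$ depends only on $H_1,\dots,H_m$ and $p_+$.
\end{theo}

For the limit theorem, let $Z^\star_g(\cdot)$, $g\in\Pat$, be independent centered
Gaussian processes with covariances $\kappa_\star(s,t)^{\cE(g)}$.

\begin{theo}\label{fclt}
Let Assumption~\ref{ass2} hold. Suppose that the limits
$\phi_{i,g}=\lim_N\Phi_N(H_i)/M_N(g)$ exist for all $i$ and $g\in\Pat(H_i)$, and that
\begin{equation}\label{growth}
\Phi_N\to\infty,\qquad \log(1+\Lambda_N)=o\bigl(\Phi_N^{1/(4k+4)}\bigr).
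\end{equation}
\begin{itemize}
\item[\rm(i)] If \eqref{G} holds, then $\vk X_N^\star(\cdot)$ converges in
distribution in $\mathbb D([0,T],\R^m)$, with the $J_1$ topology, to a continuous
version of the Gaussian process with components
\[
X_i(t)=\sum_{g\in\Pat(H_i)}\frac{\sqrt{\phi_{i,g}\,\cA(g)}\;\cS(H_i,g)}{\cA(H_i)}\,
p_\star(t)^{\cE(H_i)-\cE(g)}Z^\star_g(t).
\]
\item[\rm(ii)] Conversely, let $\kappa_\star(t,t)>0$ for all $t$. If at least one
component $X^\star_{N,i}(\cdot)$ converges in distribution to a continuous process,
then \eqref{G} holds.
\end{itemize}
\end{theo}

Thus, in the non-degenerate case, the functional limit theorem holds either for all
the graphs $H_i$ or for none of them. Next, take
$n=\lfloor\Phi_N^{1/(1+\alpha)}\rfloor$ in Theorem~\ref{main} and apply
Proposition~\ref{criteria}(ii). This gives the following rates.

\begin{korr}\label{rate}
Let $\Phi_N\geqslant3$. Under \eqref{holder},
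\[
\cW(\vk X_N^\star,\vk Y_N)\leqslant
C\,\Phi_N^{-\alpha/(2+2\alpha)}\log^{2k+1}(\Phi_N+\Lambda_N),
\]
where $C$ also depends on $\alpha$, $\mathfrak C$ and $T$. In particular, \eqref{one}
implies
\[
\cW(\vk X_N^\star,\vk Y_N)\leqslant C\,\Phi_N^{-1/4}\log^{2k+1}\Phi_N .
\]
\end{korr}

\begin{theo}\label{lower}
Let $m=1$ and $\alpha\in(0,1]$, and let $\varrho_N$ be any convergent sequence with
$\Phi_N\to\infty$. There are edge processes satisfying Assumption~\ref{ass2},
\eqref{holder} and $\Lambda_N\leqslant\Phi_N$ such that, for all large $N$ and every
centered c\`adl\`ag Gaussian process $Y$,
\[
\cW(X^\star_{N,1},Y)\geqslant c\,\Phi_N^{-\alpha/(2+2\alpha)} .
\]
There are also edge processes satisfying Assumption~\ref{ass2}, \eqref{one} and
\eqref{two} for which the lower bound $c\,\Phi_N^{-1/3}$ holds.
\end{theo}

\begin{remark}
Theorem~\ref{fclt}(i) contains \cite[Theorem 4.1]{HKM}. In that setting \eqref{one}
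makes the limits $p_\star,\kappa_\star$ continuous, gives \eqref{G}, and keeps
$\Lambda_N$ bounded. The number $\phi_{i,g}$ is then the indicator that $g$ belongs to
the set $\mathtt{OCS}(H_i)$ of that paper. Condition \eqref{two} is not used, and
$\Phi_N$ may diverge arbitrarily slowly. Our rates refer to $\vk Y_N$ rather than to
its limit because Assumption~\ref{ass2} comes with no rate.\hfill$\Diamond$
\end{remark}

\begin{remark}\label{sharp}
We show in the appendix that convergence to a continuous process can fail if
$\beta=1$ in Proposition~\ref{criteria}(i), and that Theorem~\ref{fclt}(i) is false
without some bound on $\Lambda_N$. We do not claim that the exponent in \eqref{growth}
or the powers of the logarithms are optimal. If both \eqref{one} and \eqref{two} are
imposed, our results place the best general exponent in $[1/4,1/3]$. This rules out
the static rate $\Phi_N^{-1/2}$ but leaves the exact value open.\hfill$\Diamond$
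\end{remark}

\begin{example}
Count wedges and triangles in the model of Example~\ref{renewal}, with
$\varrho_N=N^{-a}$ and $a\in(0,1)$. Then $k=3$ and $\Phi_N=N^{\min(2-a,\,3-3a)}$. For
every on-time distribution the functional limit theorem holds, and
\[
\cW(\vk X_N^\star,\vk Y_N)\leqslant CN^{-\min(2-a,\,3-3a)/4}\log^7N .
\]
In the dense case $\varrho_N=1$ we have $\Phi_N=N^2$ for all graphs, and \eqref{one}
gives the rate $N^{-1/2}\log^{2k+1}N$. If the edge process does not depend on $N$,
then stochastic continuity and a finite mean number of switches already give the
functional limit theorem.\hfill$\clubsuit$
\end{example}

\section{Proof of Theorems \ref{main} and \ref{fclt}}\label{s:proof}

From now on $\Phi_N\geqslant3$, and we omit the index $N$ when it is fixed. Put
$\chi_e(t)=a_e(t)-\E a_e(t)$ and, for $g\in\Pat$,
\[
W_g(t)=c_g\sum_{\gamma\in\GN(g)}\prod_{e\in\Ed(\gamma)}\chi_e(t),\qquad
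c_g=\frac{\sqrt{\Phi(g)}}{M(g)},\qquad
w_g=c_g^2M(g)=\frac{\Phi(g)}{M(g)}\leqslant1 .
\]
Products over different edge sets are orthogonal. Hence
\begin{equation}\label{covW}
\Cov(W_g(s),W_{g'}(t))=\I\{g=g'\}\,c_g^2\,|\GN(g)|\,
\bigl(\varrho\bar\kappa(s,t)\bigr)^{\cE(g)},\qquad \Var W_g(t)\leqslant C.
\end{equation}
Substitute $a_e=\varrho\bar p+\chi_e$ in the indicator of each copy of $H_i$ and
expand. A copy of $g$ lies in $\cS(H_i,g)|\GN(H_i)|/|\GN(g)|$ copies of $H_i$, so
\begin{equation}\label{decomp}
X_i^\star(t)=\sum_{g\in\Pat(H_i)}\nu_{i,g}\,\bar p(t)^{\cE(H_i)-\cE(g)}W_g(t),\qquad
\nu_{i,g}=\sqrt{\frac{\Phi(H_i)}{\Phi(g)}}\,
\frac{\cS(H_i,g)\,|\GN(H_i)|\,N^{\cV(g)}}{|\GN(g)|\,N^{\cV(H_i)}}\leqslant C .
\end{equation}
Let $Z_g$, $g\in\Pat$, be independent centered Gaussian processes with covariances
$\bar\kappa^{\cE(g)}$. By \eqref{covW} and \eqref{decomp} we may take
\begin{equation}\label{Y}
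Y_i(t)=\sum_{g\in\Pat(H_i)}\lambda_{i,g}\,\bar p(t)^{\cE(H_i)-\cE(g)}Z_g(t),\qquad
\lambda_{i,g}=\bigl(1+O(\tfrac1N)\bigr)\sqrt{\frac{\Phi(H_i)}{M(g)}}\,
\frac{\sqrt{\cA(g)}\,\cS(H_i,g)}{\cA(H_i)} .
\end{equation}

The first lemma describes the effect of resampling the whole trajectory of one edge.
Let $(a'_e)$ be an independent copy of $(a_e)$. Write $D_eW_g(t)$ for the change in
$W_g(t)$ when $a_e$ is replaced by $a_e'$, and put
\[
\Gamma_{g,g'}(s,t)=\frac12\sum_eD_eW_g(s)\,D_eW_{g'}(t).
\]

\begin{lem}\label{moments}
Let $q\geqslant2$ be an even integer and $g,g'\in\Pat$.
\begin{itemize}
\item[\rm(i)] There is a constant $C_0\geqslant1$ such that
$\sum_e\E|D_eW_g(t)|^q\leqslant\Phi\,(C_0q^k\Phi^{-1/2})^q$ for all $t$.
\item[\rm(ii)] Suppose that $w_g\leqslant w_{g'}$, and fix times $s,t_1,\dots,t_n$. Let
$\Sigma'$ be the covariance matrix of $(W_{g'}(t_j))_{j\leqslant n}$, and let
$\vk\Delta$ have entries $\Gamma_{g,g'}(s,t_j)-\E\Gamma_{g,g'}(s,t_j)$. For every
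positive semidefinite $n\times n$ matrix $B$,
\[
\bigl\|\,|B^{1/2}\vk\Delta|\,\bigr\|_q\leqslant Cq^{2k-1}
\left(\frac{\tr(B\Sigma')}{\Phi}+\frac{n\|B\|}{\Phi^2}\right)^{1/2}.
\]
\end{itemize}
\end{lem}

From these estimates we derive a coupling at finitely many times. It needs no
regularity in time and no lower bound on the covariance matrix.

\begin{lem}\label{fdd}
For any times $t_1,\dots,t_n$ there is a coupling of $(\vk X^\star(t_j))_{j\leqslant n}$
and $(\vk Y(t_j))_{j\leqslant n}$ with
\[
\E\max_{j\leqslant n}|\vk X^\star(t_j)-\vk Y(t_j)|_\infty\leqslant
C\sqrt{n/\Phi}\,\log^{2k+1}(n\Phi).
\]
\end{lem}

The third lemma takes over the role of a tightness criterion. Its bound is two-sided,
which is what yields the converse in Theorem~\ref{fclt}.

\begin{lem}\label{osc}
Put $L=\log(\Phi+\Lambda)$. For all $i$ and $\delta\in(0,T]$,
\[
\bigl|\E\osc(X_i^\star,\delta)-\E\osc(Y_i,\delta)\bigr|\leqslant CL^{k+1}\Phi^{-1/4},
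\qquad
\Var\osc(X_i^\star,\delta)\leqslant C\bigl(1+L^{2k}\Phi^{-1/2}\bigr).
\]
\end{lem}

Finally, we compare $Y_i$ with the single-edge process $Z=Z_N$. The proof is in the
appendix.

\begin{prop}\label{gauss}
\begin{itemize}
\item[\rm(i)] We have $\E(Y_i(s)-Y_i(t))^2\leqslant C\mu((s,t])$ for $s<t$, and
$\E\osc(Y_i,\delta)\leqslant C(1+\omega(T))\,\omega(\delta)$.
\item[\rm(ii)] Let $g\in\Pat(H_i)$ and $\bar\kappa(t_0,t_0)>0$. Then
$\E\osc(hZ,\delta)\leqslant\E\osc(Y_i,\delta)$, where
\[
h(t)=\lambda_{i,g}\,\bar p(t)^{\cE(H_i)-\cE(g)}
\Bigl(\bar\kappa(t,t_0)/\sqrt{\bar\kappa(t_0,t_0)}\Bigr)^{\cE(g)-1}.
\]
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma~\ref{fdd} with $t_j=(j-1)T/n$. Extend the coupling to whole paths by
sampling each process from its conditional law given its values at these times. Then
\[
\sup_t|\vk X^\star(t)-\vk Y(t)|_\infty\leqslant
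\max_j|\vk X^\star(t_j)-\vk Y(t_j)|_\infty
+\sum_{i=1}^m\bigl(\osc(X_i^\star,T/n)+\osc(Y_i,T/n)\bigr).
\]
Take expectations and use Lemma~\ref{osc} and Proposition~\ref{gauss}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fclt}]
By \eqref{growth}, both $L^{k+1}\Phi^{-1/4}$ and $L^{2k}\Phi^{-1/2}$ tend to zero.

(i) Since $\omega_N(T)\leqslant\lceil T/\delta\rceil\omega_N(\delta)$, condition
\eqref{G} gives $\limsup_N\omega_N(T)<\infty$. Letting first $N\to\infty$ and then
$n\to\infty$ in Theorem~\ref{main} shows that $\cW(\vk X_N^\star,\vk Y_N)\to0$. By
\eqref{Y}, the finite-dimensional distributions of $\vk Y_N$ converge to those of
$\vk X$. By Proposition~\ref{gauss}(i),
\begin{equation}\label{Yequi}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\E\osc(Y_{N,i},\delta)=0
\end{equation}
for each $i$. Hence $(\vk Y_N)$ is tight and all its limit points are continuous
\cite[Section 13]{Bil}. So $\vk Y_N$, and with it $\vk X_N^\star$, converges to $\vk X$.

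(ii) Write $O_N=\osc(X^\star_{N,i},\delta)$ and fix $\eta\in(0,1/4)$. Convergence to a
continuous process gives $\pk{O_N>\eta}\leqslant\eta$ for small $\delta$ and large $N$.
By Cauchy--Schwarz and the variance bound of Lemma~\ref{osc},
\[
\E O_N\leqslant\eta+\sqrt\eta\,\|O_N\|_2\leqslant\eta+\sqrt\eta\,(\E O_N+C).
\]
Thus $\E O_N\leqslant C\sqrt\eta$, and Lemma~\ref{osc} gives \eqref{Yequi} for this $i$.

Some pattern $g$ attains $\Phi_N(H_i)$ for infinitely many $N$, and then
$\phi_{i,g}=1$. Fix $t_0$, and let $h_N$ be the function in
Proposition~\ref{gauss}(ii) for this $g$. Then \eqref{Yequi} also holds for $h_NZ_N$,
and in particular $\limsup_N\E\sup|h_NZ_N|<\infty$. The functions $h_N$ converge
uniformly to a continuous function. This function is positive at $t_0$, because
$p_\star(t_0)\geqslant\kappa_\star(t_0,t_0)>0$. So for large $N$ we have
$h_N\geqslant c_0>0$ on a fixed neighborhood of $t_0$, and for $s,t$ in this
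neighborhood
\[
|Z_N(s)-Z_N(t)|\leqslant c_0^{-1}|h_N(s)Z_N(s)-h_N(t)Z_N(t)|
+c_0^{-2}|h_N(s)-h_N(t)|\sup|h_NZ_N| .
\]
Finitely many such neighborhoods cover $[0,T]$, and for small $\delta$ any two times at
distance at most $\delta$ lie in a common one. This controls the first term of
$\omega_N(\delta)$. Assumption~\ref{ass2} controls the second, and \eqref{G} follows.
\end{proof}

\section{Proof of Lemma \ref{moments}}\label{s:moments}

We have $D_eW_g(t)=c_g\sum_{\gamma}\eta_{\gamma,e}(t)$, where the sum is over the
$\gamma\in\GN(g)$ containing $e$, and
\[
\eta_{\gamma,e}(t)=\bigl(a'_e(t)-a_e(t)\bigr)
\prod_{f\in\Ed(\gamma)\setminus\{e\}}\chi_f(t).
\]
This product has one factor for each edge $f$ of $\gamma$. That factor depends only on
$x_f=(a_f,a'_f)$, is centered, is bounded by one in absolute value, and has absolute
mean at most $2p_+\varrho$.

\medskip\noindent\emph{Part (i).} It follows that
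$\E\prod_{l\leqslant q}|\eta_{\gamma_l,e}(t)|\leqslant
C^q\varrho^{\cE(\gamma_1\cup\dots\cup\gamma_q)}$ when all the $\gamma_l$ contain $e$.
Sum over $\gamma_q,\dots,\gamma_2$ in turn, using \eqref{overlap} with
$|U|\leqslant kq$, and then over $\gamma_1$ and $e$. This gives
\[
\sum_e\E|D_eW_g(t)|^q\leqslant C^qc_g^q\,M(g)
\left(\frac{q^kM(g)}{\Phi(g)}\right)^{q-1}\leqslant(Cq^k)^q\,\Phi(g)^{1-q/2}.
\]
Part (i) follows because $\Phi(g)\geqslant\Phi$ and $q\geqslant2$.

\medskip\noindent\emph{Part (ii).} We use the following Rosenthal-type inequalities.
Bounds of this kind are well known, see \cite{GLZ,JOR}; a proof of the form we need is
in the appendix. We write $x_A=(x_f)_{f\in A}$.

\begin{lem}\label{rosenthal}
Let $(x_f)$ be finitely many independent random elements. Let $A$ range over a family of
distinct non-empty index sets of size at most $\ell$. For bounded functions
$u_A=u_A(x_A)\geqslant0$ put
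\[
V_0=\sum_A\E u_A,\qquad
V_1=\max_{Q\neq\varnothing}\sum_{A\supset Q}\|\E[u_A\mid x_Q]\|_\infty .
\]
\begin{itemize}
\item[\rm(a)] For every integer $r\geqslant1$,
$\|\sum_Au_A\|_r\leqslant V_0+(\ell r)^\ell V_1$.
\item[\rm(b)] Suppose that $u_A=|\vk h_A|^2$, where $\vk h_A=\vk h_A(x_A)$ integrates to
zero in each single variable $x_f$, $f\in A$. Then
$\|\,|\sum_A\vk h_A|\,\|_q\leqslant C_\ell\,q^\ell(V_0+V_1)^{1/2}$ for even
$q\geqslant2$, where $C_\ell$ depends only on $\ell$.
\end{itemize}
\end{lem}

\noindent\emph{-- Step 1: decomposition.} For $\gamma\in\GN(g)$, $\gamma'\in\GN(g')$ and
a common edge $e$, put
\[
I=\gamma\cap\gamma',\qquad \vk\eta'=(\eta_{\gamma',e}(t_j))_{j\leqslant n},\qquad
\vk\varphi=\eta_{\gamma,e}(s)\,\vk\eta' .
\]
Let $\E_f$ denote integration over $x_f$. Then
$\vk\varphi=\sum_{R\subset\Ed(I)}\vk\varphi^R$, where
\[
\vk\varphi^R=\prod_{f\in R}\E_f\prod_{f\in\Ed(I)\setminus R}(1-\E_f)\,\vk\varphi .
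\]
The vector $\vk\varphi^R$ depends only on $x_A$, where
$A=\Ed(\gamma\cup\gamma')\setminus R$. It integrates to zero in each $x_f$ with $f\in A$;
for $f\notin\Ed(I)$ this is because $f$ contributes a single centered factor. The terms
with $A=\varnothing$ make up the mean. Therefore
\[
\vk\Delta=\tfrac12c_gc_{g'}\sum_{(\gamma,\gamma',e,R)\colon A\ne\varnothing}\vk\varphi^R .
\]
The quadruples fall into at most $C$ orbits under relabeling of the vertices, and it
suffices to treat one orbit. For each edge set $A$, let $\vk h_A$ be the sum of
$c_gc_{g'}B^{1/2}\vk\varphi^R$ over the members of the orbit that have this $A$. We apply
Lemma~\ref{rosenthal}(b) with $\ell=2k-1$. It remains to show that
\begin{equation}\label{goal}
V_0\leqslant C\,\frac{\tr(B\Sigma')}{\Phi},\qquad V_1\leqslant C\,\frac{n\|B\|}{\Phi^2}.
\end{equation}

Put $v=\cV(\gamma\cup\gamma')$, and let $J$ be the graph $I\cap A$. Its isomorphism type
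is constant on the orbit. Since $I\cup A=\gamma\cup\gamma'$, identity \eqref{modular} gives
\begin{equation}\label{ids}
N^{v-\cV(A)}\varrho^{|R|}=\frac{M(I)}{M(J)},\qquad
N^v\varrho^{|R|+|A|}=M(\gamma\cup\gamma')=\frac{M(g)M(g')}{M(I)} .
\end{equation}
The orbit has at most $N^v$ members. At most $CN^{v-\cV(Q)}$ of them satisfy $A\supset Q$,
for any given edge set $Q$. In particular, by Cauchy--Schwarz,
\begin{equation}\label{CS}
|\vk h_A|^2\leqslant Cc_g^2c_{g'}^2N^{v-\cV(A)}
\sum_{\text{members with this }A}|B^{1/2}\vk\varphi^R|^2 .
\end{equation}

\noindent\emph{-- Step 2: a graph inequality.} We claim that
\begin{equation}\label{key}
\frac{w_g}{M(J')}\leqslant\frac1\Phi\qquad
\text{whenever }J\subset J'\subset\gamma\text{ or }J\subset J'\subset\gamma'.
\end{equation}
If $J'$ has an edge, then $M(J')\geqslant\Phi$, and the claim follows from
$w_g\leqslant1$. Otherwise $M(J')\geqslant M(J)$ and $R=\Ed(I)\neq\varnothing$. As
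$A\ne\varnothing$, one of $\gamma,\gamma'$, say $\gamma''$, has a non-empty set
$R'\subset A$ of edges outside $R$. The graph $R\cap R'$ has no edges, and its vertices
belong to $J$. Hence
\[
M(\gamma'')=\frac{M(R)M(R')}{M(R\cap R')}\geqslant\frac{\Phi(\gamma'')^2}{M(J)} .
\]
Because $w_g=\min(w_g,w_{g'})$, we obtain
$w_g\leqslant\Phi(\gamma'')/M(\gamma'')\leqslant M(J)/\Phi$. This proves \eqref{key}.

\medskip\noindent\emph{-- Step 3: the bound on $V_0$.} The operators $1-\E_f$ are
contractions in $L^2$ and may be dropped from $\E|B^{1/2}\vk\varphi^R|^2$. Split the
factors of $\eta_{\gamma,e}(s)$ into three groups. To those in $R$ apply Cauchy--Schwarz
in $x_R$. Bound those in $\Ed(I)\setminus R$ by one. The others are independent of
$\vk\eta'$. Thus
\[
\E|B^{1/2}\vk\varphi^R|^2\leqslant
C\varrho^{|R|+\cE(g)-\cE(I)}\,\E|B^{1/2}\vk\eta'|^2 .
\]
The covariance matrix of $\vk\eta'$ has entries $2(\varrho\bar\kappa(t_j,t_l))^{\cE(g')}$.
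By \eqref{covW} it equals $2\Sigma'/(c_{g'}^2|\GN(g')|)$. Using \eqref{CS}, \eqref{ids}
and $v=\cV(g)+\cV(g')-\cV(I)$, we find
\[
V_0\leqslant Cc_g^2\cdot N^{v-\cV(A)}\varrho^{|R|}\cdot
N^{v-\cV(g')}\varrho^{\cE(g)-\cE(I)}\tr(B\Sigma')
=Cc_g^2\,\frac{M(I)}{M(J)}\,\frac{M(g)}{M(I)}\tr(B\Sigma').
\]
The right side is $Cw_g\tr(B\Sigma')/M(J)$, so \eqref{key} gives the first half of
\eqref{goal}.

\medskip\noindent\emph{-- Step 4: the bound on $V_1$.} Let $\varnothing\neq Q\subset A$.
Each entry of $\vk\varphi^R$ is a product of independent factors, one for each edge of
$\gamma\cup\gamma'$. The factors in $R$ are constants of size at most $C\varrho$. Those in
$A$ are bounded by $2$ and have second moment at most $C\varrho$. Hence
\[
\E\bigl[|B^{1/2}\vk\varphi^R|^2\bigm|x_Q\bigr]\leqslant
Cn\|B\|\,\varrho^{2|R|+|A|-|Q|}.
\]
By \eqref{CS} and \eqref{ids},
\[
\sum_{A\supset Q}\bigl\|\E[|\vk h_A|^2\mid x_Q]\bigr\|_\infty
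\leqslant Cn\|B\|\,c_g^2c_{g'}^2N^{2v-\cV(A)-\cV(Q)}\varrho^{2|R|+|A|-|Q|}
=Cn\|B\|\,\frac{w_gw_{g'}}{M(J)M(Q)} .
\]
Take any member of the orbit with $A\supset Q$. Then $Q\cap\gamma'\cap J=Q\cap I$, and two
applications of \eqref{modular} give
\[
M(J)M(Q)=\frac{M(J)\,M(Q\cap\gamma)\,M(Q\cap\gamma')}{M(Q\cap I)}
=M(Q\cap\gamma)\,M\bigl((Q\cap\gamma')\cup J\bigr).
\]
If $Q$ has an edge in $\gamma$, the first factor on the right is at least $\Phi$, and by
\eqref{key} the second is at least $w_g\Phi$. If not, interchange $\gamma$ and $\gamma'$ in
this display; \eqref{key} covers both cases. As $w_{g'}\leqslant1$, the second half of
\eqref{goal} follows.\qed

\section{Proof of Lemma \ref{fdd}}\label{s:fdd}

We begin with an interpolation identity, which is used again in Section~\ref{s:osc}.
Collect the variables $W_g(t_j)$ into a vector $\vk W\in\R^d$, where $d=n|\Pat|$. Let
$\Sigma$ be its covariance matrix, $\vk D_e$ its change when $e$ is resampled, and
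$\Gamma=\frac12\sum_e\vk D_e\vk D_e^\top$. Let $K$ be the diagonal matrix with entry
$\cE(g)$ at the coordinate $(g,j)$. By \eqref{covW}, $\Sigma$ is block diagonal with one
block for each pattern. In particular it commutes with $K$.

We have $\sum_e\E[\vk D_e\mid(a_f)_f]=-K\vk W$. Exchanging $a_e$ and $a_e'$ preserves the
law and maps $(\vk W,\vk D_e)$ to $(\vk W+\vk D_e,-\vk D_e)$. Hence, for any function
$\vk\varphi\colon\R^d\to\R^d$,
\begin{equation}\label{stein}
\E\langle\vk W,\vk\varphi(\vk W)\rangle=\frac12\sum_e
\E\langle K^{-1}\vk D_e,\vk\varphi(\vk W+\vk D_e)-\vk\varphi(\vk W)\rangle .
\end{equation}
Linear functions give $\E\Gamma=K\Sigma$.

Let $f\colon\R^d\to\R$ be smooth, with bounded derivatives of all positive orders, and let
$\varepsilon\geqslant0$. For $u\in[0,1]$ put
\[
\sigma=\sqrt{1-u},\qquad S=\varepsilon^2\,\mathrm{Id}+u\Sigma,\qquad
\vk F=\sigma\vk W+\vk G,\qquad \psi(u)=\E f(\vk F),
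\]
where $\vk G\sim\mathcal N(0,S)$ is independent of all edge processes. For $0<u<1$, the
heat equation gives
$2\psi'(u)=\E\langle\Sigma,\nabla^2f(\vk F)\rangle-\sigma^{-1}\E\langle\vk W,\nabla f(\vk F)\rangle$.
By \eqref{stein} this becomes
\begin{equation}\label{interp}
2\psi'(u)=-\E\langle K^{-1}(\Gamma-\E\Gamma),\nabla^2f(\vk F)\rangle-\frac12\sum_e\E r_e,
\end{equation}
where
\[
r_e=\Bigl\langle K^{-1}\vk D_e,\
\frac{\nabla f(\vk F+\sigma\vk D_e)-\nabla f(\vk F)}{\sigma}
-\nabla^2f(\vk F)\vk D_e\Bigr\rangle .
\]

Let $q$ be the smallest even integer with $q\geqslant\log(d\Phi)$. Any $d$ random variables
satisfy
\begin{equation}\label{max}
\bigl\|\max_i|\xi_i|\bigr\|_q\leqslant d^{1/q}\max_i\|\xi_i\|_q\leqslant3\max_i\|\xi_i\|_q .
\end{equation}
Put $b=3C_0q^k\Phi^{-1/2}$. Call the edge $e$ \emph{large} if $|\vk D_e|_\infty>b$, and
\emph{small} otherwise. By Lemma~\ref{moments}(i),
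\begin{equation}\label{large}
\E\sum_{e\text{ large}}|\vk D_e|_\infty^2\leqslant
b^{2-q}\sum_{i\leqslant d}\sum_e\E|D_{e,i}|^q\leqslant b^2d\Phi\,3^{-q}\leqslant b^2 .
\end{equation}

We now turn to the lemma. Let $\vk Z\sim\mathcal N(0,\Sigma)$. The linear map
\eqref{decomp} sends $\vk W$ to $(\vk X^\star(t_j))_j$ and $\vk Z$ to a copy of
$(\vk Y(t_j))_j$, and it is $C$-Lipschitz for the maximum norms. By Kantorovich duality,
the least value of $\E|\vk W-\vk Z|_\infty$ over couplings is the supremum of
$\E f(\vk W)-\E f(\vk Z)$ over the functions that are $1$-Lipschitz for $|\cdot|_\infty$.
After mollification it therefore suffices to show that
\begin{equation}\label{dual}
|\E f(\vk W)-\E f(\vk Z)|\leqslant Cq^{2k+1}\sqrt{d/\Phi}
\end{equation}
for $f$ as above with $|\nabla f|_1\leqslant1$. We choose $\varepsilon=b\sqrt{qd}$. By
\eqref{max},
\begin{equation}\label{ends}
|\psi(0)-\E f(\vk W)|+|\psi(1)-\E f(\vk Z)|\leqslant C\varepsilon\sqrt q=Cqb\sqrt d .
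\end{equation}
We bound the terms of \eqref{interp} one by one, writing $\E_G$ for integration over
$\vk G$ alone.

\medskip\noindent\emph{-- The covariance term.} Order the patterns by increasing $w_g$.
Write $\Gamma-\E\Gamma=\Theta+\Theta^\top$, where $\Theta$ consists of the blocks of
$\Gamma-\E\Gamma$ above the diagonal and one half of each diagonal block. Let $U$ be the
largest Euclidean norm of a row of $\Theta S^{-1/2}$. The matrix $S^{-1}$ is block
diagonal. Each of its blocks $B$, with the corresponding block $\Sigma'$ of $\Sigma$,
satisfies $\tr(B\Sigma')\leqslant n/u$ and $n\|B\|\leqslant d/\varepsilon^2\leqslant\Phi$.
So Lemma~\ref{moments}(ii) and \eqref{max} give
\begin{equation}\label{U}
\E U\leqslant Cq^{2k-1}\sqrt{d/(u\Phi)} .
\end{equation}
By the symmetry of the Hessian and Gaussian integration by parts,
\[
\E_G\langle K^{-1}(\Theta+\Theta^\top),\nabla^2f(\vk F)\rangle
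=\E_G\langle\nabla f(\vk F),(K^{-1}\Theta+\Theta K^{-1})S^{-1}\vk G\rangle .
\]
Since $K$ commutes with $S$ and $\|K^{-1}\|\leqslant1$, each coordinate of the last
Gaussian vector has standard deviation at most $2U$. Hence the first term of
\eqref{interp} is at most $C\sqrt q\,\E U$ in absolute value.

\medskip\noindent\emph{-- Large edges.} Integration by parts also gives
\[
|\E_G\langle K^{-1}\vk D_e,\nabla^2f(\vk F)\vk D_e\rangle|
\leqslant|\vk D_e|_\infty\,\E_G|\vk D_e^\top S^{-1}\vk G|
\leqslant|\vk D_e|_\infty^2\sqrt d/\varepsilon .
\]
The rest of $r_e$ is at most $2|\vk D_e|_\infty/\sigma$ in absolute value. So
$|\E_Gr_e|\leqslant3|\vk D_e|^2_\infty/(\sigma b)$ for large $e$. By \eqref{large}, the
large edges contribute at most $3b/\sigma$.

\medskip\noindent\emph{-- Small edges.} Put $z_e=\sigma\vk D_e^\top S^{-1}\vk G$ and
$y_{e,e'}=\E_Gz_ez_{e'}=\sigma^2\vk D_e^\top S^{-1}\vk D_{e'}$. Shifting $\vk G$ by
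$\sigma\vk D_e$ multiplies its density by $\exp(z_e-y_{e,e}/2)$. Consequently,
\[
\sum_{e\text{ small}}\E_Gr_e=\E_G\langle\nabla f(\vk F),\vk R\rangle,\qquad
\vk R=\frac1\sigma\sum_{e\text{ small}}K^{-1}\vk D_e\,
\bigl(\exp(z_e-y_{e,e}/2)-1-z_e\bigr).
\]
Nelson's hypercontractive inequality \cite[Chapter 5]{JanG} states that a function of
$\vk G$ with Wiener chaos components $\xi_l$ has squared $L^q$ norm at most
$\sum_l(q-1)^l\|\xi_l\|_2^2$; we replace $q-1$ by $q$. The $l$-th components of
$\exp(z_e-y_{e,e}/2)$ and $\exp(z_{e'}-y_{e',e'}/2)$ have inner product $y_{e,e'}^l/l!$, and
the components $l=0,1$ have been removed in $\vk R$. For small $e,e'$ we have
$q|y_{e,e'}|\leqslant qdb^2/\varepsilon^2=1$. Since $0\leqslant\exp(y)-1-y\leqslant y^2$ for
$|y|\leqslant1$,
\begin{align*}
\bigl(\E_G|R_i|^q\bigr)^{2/q}
&\leqslant\frac{b^2}{\sigma^2}\sum_{e,e'\text{ small}}
\bigl(\exp(qy_{e,e'})-1-qy_{e,e'}\bigr)\\
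&\leqslant b^2q^2\sum_{e,e'}(\vk D_e^\top S^{-1}\vk D_{e'})^2
=4b^2q^2\,\|S^{-1/2}\Gamma S^{-1/2}\|_{\rm HS}^2 .
\end{align*}
Put $\lambda=\|\Sigma\|$. From $\Gamma=K\Sigma+\Theta+\Theta^\top$ we get
\[
\|S^{-1/2}\Gamma S^{-1/2}\|_{\rm HS}\leqslant
\frac{k\sqrt d\,\lambda}{\varepsilon^2+u\lambda}+\frac{2\sqrt d\,U}{\varepsilon}.
\]
By \eqref{max}, the small edges contribute at most
\[
\E|\vk R|_\infty\leqslant Cbq\sqrt d\,\frac{\lambda}{\varepsilon^2+u\lambda}+C\sqrt q\,\E U .
\]

It remains to integrate the three bounds over $u\in(0,1)$. By \eqref{covW},
$\lambda\leqslant\tr\Sigma\leqslant Cd$, so
$\log(1+\lambda/\varepsilon^2)\leqslant\log(1+C\Phi)\leqslant Cq$. With \eqref{U} we obtain
\[
|\psi(1)-\psi(0)|\leqslant C\bigl(q^{2k-1/2}\sqrt{d/\Phi}+b+bq^2\sqrt d\bigr)
\leqslant Cq^{2k+1}\sqrt{d/\Phi},
\]
because $k+2\leqslant2k+1$. Together with \eqref{ends} this proves \eqref{dual}.\qed

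\section{Proof of Lemma \ref{osc}}\label{s:osc}

For $\Phi'\geqslant\Phi$ we have $\log(\Phi'+\Lambda)\leqslant L(1+\log(\Phi'/\Phi))$. So
the bounds with $\Phi(H_i)$ in place of $\Phi$ imply the stated ones. We may therefore
assume that $m=1$, and we write $H$, $X^\star$, $Y$ and $M=M(H)$.

\medskip\noindent\emph{-- Step 1: passing to a grid.} Start from $t_1=0$. Let $t_{j+1}$ be
the first $t$ with $\mu((t_j,t])\geqslant1/\Phi$, or $T$ if there is none. This produces a
grid $0=t_1<\dots<t_n=T$ with $n\leqslant\Lambda\Phi+2$ and
$\mu((t_j,t_{j+1}))\leqslant1/\Phi$. We use the notation of Section~\ref{s:fdd} for this
grid, so that $q\leqslant CL$. Let $\underline t$ be the last grid point not exceeding $t$.

Let $\Xi_j$ count the copies of $H$ in which every edge is on at some time in
$[t_j,t_{j+1})$ and at least one edge switches in $(t_j,t_{j+1})$. For $t\in[t_j,t_{j+1})$,
\[
|X^\star(t)-X^\star(t_j)|\leqslant\frac{\sqrt\Phi}{M}\,(\Xi_j+\E\Xi_j).
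\]
A given edge switches in $(t_j,t_{j+1})$ with probability at most $\varrho/\Phi$. It is on
at some time in $[t_j,t_{j+1})$ with probability at most $(p_++1)\varrho$. Apply
Lemma~\ref{rosenthal}(a) to the indicators that make up $\Xi_j$. Here $V_0\leqslant CM/\Phi$,
and an edge set $Q$ contained in a copy of $H$ contributes at most
$CM/M(Q)\leqslant CM/\Phi$ to $V_1$. Thus $\|\Xi_j\|_q\leqslant Cq^kM/\Phi$, and \eqref{max}
gives the first bound in
\begin{equation}\label{grid}
\bigl\|\sup_t|X^\star(t)-X^\star(\underline t)|\bigr\|_2\leqslant CL^k\Phi^{-1/2},\qquad
\E\sup_t|Y(t)-Y(\underline t)|\leqslant CL^{1/2}\Phi^{-1/2}.
\end{equation}
The second bound follows from Remark~\ref{dudley} and Proposition~\ref{gauss}(i).

\medskip\noindent\emph{-- Step 2: the variance.} By \eqref{decomp},
\[
\max_{|s-t|\leqslant\delta}\bigl(X^\star(\underline s)-X^\star(\underline t)\bigr)
=C_1f_0(\vk W),\qquad f_0(\vk x)=\max_l\langle\vk v_l,\vk x\rangle,
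\]
for a constant $C_1$ and at most $n^2$ deterministic vectors $\vk v_l$ with
$|\vk v_l|_1\leqslant1$. The same maximum for $Y$ is distributed as $C_1f_0(\vk Z)$. These
maxima differ from the oscillations by at most twice the suprema in \eqref{grid}. So it
suffices to prove both bounds of the lemma for $f_0$.

The matrix $\Gamma$ is symmetric, so Lemma~\ref{moments}(ii), with a single time and $B=1$,
applies to each of its entries. Using \eqref{max} twice, and $\E\Gamma=K\Sigma$, we get
\begin{equation}\label{entries}
\E\max_{i,j}|\Gamma_{ij}-\E\Gamma_{ij}|\leqslant Cq^{2k-1}\Phi^{-1/2},\qquad
\E\max_i\Gamma_{ii}\leqslant C\bigl(1+q^{2k-1}\Phi^{-1/2}\bigr).
\end{equation}
Let $l^\star$ attain the maximum in $f_0(\vk W)$. The Efron--Stein inequality
\cite[Theorem 3.1]{BLM} is the first step in
\[
\Var f_0(\vk W)\leqslant\sum_e\E\bigl(f_0(\vk W)-f_0(\vk W+\vk D_e)\bigr)_+^2
\leqslant\E\sum_e\langle\vk v_{l^\star},\vk D_e\rangle^2\leqslant2\,\E\max_i\Gamma_{ii}.
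\]
This proves the variance bound.

\medskip\noindent\emph{-- Step 3: the mean.} Put $\tau=1/(b\Phi^{1/4})$, so that
$\tau b\leqslant1$. We apply \eqref{interp} with $\varepsilon=0$ and
\[
f(\vk x)=\frac1\tau\log\sum_l\exp(\tau\langle\vk v_l,\vk x\rangle),\qquad
0\leqslant f-f_0\leqslant\frac{2\log n}\tau\leqslant Cq^{k+1}\Phi^{-1/4}.
\]
Let $\pi_l(\vk x)$ be the probability weights proportional to
$\exp(\tau\langle\vk v_l,\vk x\rangle)$. The $r$-th derivative of $f$ in the directions
$\vk y_1,\dots,\vk y_r$ is $\tau^{r-1}$ times the joint cumulant of
$\langle\vk v_l,\vk y_1\rangle,\dots,\langle\vk v_l,\vk y_r\rangle$ under these weights. In
particular, $|\nabla f|_1\leqslant1$ and $\sum_{i,j}|\partial_i\partial_jf|\leqslant2\tau$.

By \eqref{entries}, the first term of \eqref{interp} is at most
$C\tau q^{2k-1}\Phi^{-1/2}\leqslant Cq^{k-1}\Phi^{-1/4}$ in absolute value. For a large edge,
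\[
|r_e|\leqslant2|\vk D_e|_\infty/\sigma+2\tau|\vk D_e|_\infty^2
\leqslant4|\vk D_e|^2_\infty/(\sigma b),
\]
so by \eqref{large} these edges contribute at most $4b/\sigma$.

For a small edge, put
$h(x)=\langle K^{-1}\vk D_e,\nabla^2f(\vk F+x\sigma\vk D_e)\vk D_e\rangle$, so that
$r_e=\int_0^1h(x)\,dx-h(0)$. Exchanging $a_e$ and $a'_e$ interchanges $h(0)$ and $h(1)$ and
preserves smallness. In the expectation we may thus replace $h(0)$ by $(h(0)+h(1))/2$. The
error of the trapezoidal rule then gives
\[
\bigl|\E[r_e\,\I\{e\text{ small}\}]\bigr|\leqslant
\E\Bigl[\I\{e\text{ small}\}\sup_{x\in[0,1]}|h''(x)|\Bigr].
\]
Now $h''(x)$ is $\sigma^2\tau^3$ times a joint cumulant of four variables, each bounded in
absolute value by $\sum_i|v_{l,i}D_{e,i}|\leqslant b$. Since $\tau b\leqslant1$, we have
$\pi_l(\vk F+x\sigma\vk D_e)\leqslant\exp(2)\,\pi_l(\vk F)$. By H\"older's inequality,
\[
|h''(x)|\leqslant C\tau^3\sum_l\pi_l(\vk F)\Bigl(\sum_i|v_{l,i}D_{e,i}|\Bigr)^4
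\leqslant C\tau^3b^2\sum_l\pi_l(\vk F)\sum_i|v_{l,i}|\,D_{e,i}^2 .
\]
The weights $\pi_l(\vk F)$ do not depend on $e$. Summing over $e$, the small edges contribute
at most $C\tau^3b^2\,\E\max_i\Gamma_{ii}\leqslant Cq^{k-1}\Phi^{-1/4}$. Integration over $u$
now gives $|\E f_0(\vk W)-\E f_0(\vk Z)|\leqslant Cq^{k+1}\Phi^{-1/4}$.\qed

\section{Proof of Theorem \ref{lower}}\label{s:lower}

We choose the edge process so that each non-constant Walsh coefficient of the count stays
away from every Gaussian law, and then add up the errors by Parseval's identity. Write
$H=H_1$, $M=M(H)$ and $X^\star=X^\star_{N,1}$. Both statements are treated together by
allowing $\alpha\in(0,1]\cup\{2\}$.

In Example~\ref{walsh}, let $n$ be the power of two with $n\leqslant\Phi^{1/(1+\alpha)}<2n$,
and let $\theta=n^{-1-\alpha}/2$. Then $1/2\leqslant\theta\Phi\leqslant4$ and $n\theta\to0$.
By \eqref{walshbound}, we have $\Lambda\leqslant\Phi$, and \eqref{holder} holds with exponent
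$\min(\alpha,1)$. Distinct switches are at least $T/n$ apart. So the left side of \eqref{two}
vanishes for $t-r<T/n$, and it never exceeds $\varrho n\theta$. For $\alpha=2$ this gives
\eqref{two}. In all cases it remains to show that $\cW(X^\star,Y)\geqslant c\sqrt{n/\Phi}$.

For a path $x$ and $y\in\mathbb F_2^r$, put
\[
\widehat x(y)=\frac1n\sum_{j\in\mathbb F_2^r}(-1)^{y\cdot j}x(jT/n).
\]
By Parseval's identity and Cauchy--Schwarz,
\begin{equation}\label{parseval}
\sum_y|\widehat x(y)|\leqslant\sqrt n\,\sup_t|x(t)| .
\end{equation}
Fix $y\ne0$. For $\gamma\in\GN(H)$, let $S_\gamma$ be the linear span of the marks $\zeta_e$
of its edges. The copy $\gamma$ is present at time $jT/n$ exactly when all its $\xi_e$ equal
one and $j$ is orthogonal to $S_\gamma$. Hence
\[
V:=\sqrt\Phi\,\widehat{X^\star}(y)=\frac\Phi M\sum_{\gamma\in\GN(H)}(f_\gamma-\E f_\gamma),
\qquad f_\gamma=\frac{\I\{y\in S_\gamma\}}{|S_\gamma|}\prod_{e\in\Ed(\gamma)}\xi_e\in[0,1].
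\]
If $y\in S_\gamma$, then some non-zero mark equals $y$ plus a sum of other marks.
Conditioning on the other marks shows that $\pk{y\in S_\gamma}\leqslant k2^k\theta$.

Consider the joint cumulant of $f_{\gamma_1},\dots,f_{\gamma_l}$, with $2\leqslant l\leqslant4$.
It vanishes unless the copies can be ordered so that each shares an edge with an earlier one.
Call such tuples connected. Write $\varrho^{\cup}=\varrho^{\cE(\gamma_1\cup\dots\cup\gamma_l)}$.
By \eqref{overlap}, the sum of $\varrho^\cup$ over connected tuples is at most $CM^l\Phi^{1-l}$.
In the expansion of the cumulant over set partitions, the one-block term
$\E\prod_if_{\gamma_i}$ lies in $[0,C\theta\varrho^\cup]$. Every other term is at most
$C\theta^2\varrho^\cup$ in absolute value. It follows that the second and fourth cumulants of
$V$ are at most $C\theta\Phi$, so $\E V^4\leqslant C$.

For the third cumulant, take $g\subset H$ with $\cE(g)\geqslant1$ and $M(g)=\Phi$. Consider three
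embeddings of $H$ that agree on the vertices of $g$ and are otherwise disjoint. They give at
least $cN^{3\cV(H)-2\cV(g)}$ connected triples, each with at most $3\cE(H)-2\cE(g)$ edges in its
union. With probability at least $c\theta\varrho^\cup$, all $\xi_e$ in the union equal one, a
fixed common edge has mark $y$, and all other marks in the union are zero. In that case
$f_{\gamma_1}f_{\gamma_2}f_{\gamma_3}=1/8$. Therefore, for large $N$,
\[
\E V^3\geqslant\frac{\Phi^3}{M^3}\,(c\theta-C\theta^2)\,\frac{M^3}{\Phi^2}\geqslant c .
\]

Let $\varphi(x)=\operatorname{sign}(x)\min(|x|,R)^3$. Then $|\varphi(x)-x^3|\leqslant x^4/R$, so
$\E\varphi(V)\geqslant c$ for a large enough constant $R$. The function $\varphi$ is odd and
$3R^2$-Lipschitz, and $\widehat Y(y)$ is symmetric. Thus every coupling of $X^\star$ and $Y$
satisfies $\E|\widehat{X^\star}(y)-\widehat Y(y)|\geqslant c\,\Phi^{-1/2}$. Summing over the
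$n-1$ non-zero $y$ and using \eqref{parseval}, we obtain
$\E\sup_t|X^\star(t)-Y(t)|\geqslant c\sqrt{n/\Phi}$.\qed

\appendix
\section{Auxiliary proofs}\label{s:app}

\begin{proof}[Proof of Proposition \ref{criteria}]
Apply Remark~\ref{dudley} to $Z_N$ with $\mathsf d(s,t)^2=\pk{a_N(s)\neq a_N(t)}/\varrho_N$, and
note that $|\bar p_N(s)-\bar p_N(t)|\leqslant\mathsf d(s,t)^2$. In this proof the constants may
depend on $\mathfrak C,T,\alpha,\beta$.

In case (i), $\log(1+\mathsf n(u))\leqslant C(1+u^{-2/\beta})$. The square root of this bound is
integrable at zero, and $\mathsf d(s,t)\to0$ as $|t-s|\to0$, uniformly in $N$.

In case (ii), $\mathsf n(u)\leqslant1+Cu^{-2/\alpha}$, and $|t-s|\leqslant T/n$ implies
$\mathsf d(s,t)\leqslant Cn^{-\alpha/2}$. This gives the bound on $\omega_N$. The number of
switches is the increasing limit of the numbers of changes along the dyadic partitions of
$[0,T]$. For $\alpha=1$, each of these has mean at most $\mathfrak C\varrho_NT$.

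In case (iii), stochastic continuity makes the mean and covariance continuous, and the finite
measure $\mu_N$ has no atoms. So $\mu_N((s,t])\to0$ uniformly as $t-s\to0$, and
Remark~\ref{dudley} gives \eqref{G}.
\end{proof}

\begin{proof}[Proof of the claims in Remark \ref{sharp}]
Let $\varrho_N$ converge and $\Phi_N\to\infty$. In Example~\ref{walsh} take $n\to\infty$ with
$4\leqslant n\leqslant\Phi_N$, and $\theta=1/(2n\log n)$. Then Assumption~\ref{ass2} and
\eqref{growth} hold. Put $x=|t-s|/T$. Since $x\log(3/x)$ increases on $(0,1]$, \eqref{walshbound}
gives
\[
\pk{a_N(s)\ne a_N(t)}\leqslant\varrho_N\,\frac{\min(1,nx)}{\log 3n}
\leqslant\frac{\varrho_N}{\log(3/x)} .
\]
For distinct $j,l\in\{1,\dots,n-1\}$ we have $\E(Z_N(jT/n)-Z_N(lT/n))^2=n\theta/4=1/(8\log n)$.
Sudakov's inequality \cite[Chapter 13]{BLM} states that $n'$ centered jointly Gaussian variables
at mutual $L^2$ distance at least $\eta$ have expected maximum at least $c\eta\sqrt{\log n'}$.
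Hence $\liminf_N\E\osc(Z_N,\delta)\geqslant c$ for every $\delta>0$. By Theorem~\ref{fclt}(ii), no
component of $\vk X_N^\star$ converges to a continuous process.

For the second claim, let $\varrho_N=1$, $n=N^{2N^2}$ and
$a_N(t)=\max(\xi,\zeta_{\lfloor nt/T\rfloor})$. Here $\xi,\zeta_0,\dots,\zeta_n$ are independent
Bernoulli variables, $\xi$ with mean $1/2$ and each $\zeta_j$ with mean $N^{-3}$.
Assumption~\ref{ass2} holds, and $\omega_N(T)\leqslant C\sqrt{N^{-3}\log n}\to0$. However, with
probability tending to one there is a $j$ for which $\zeta_j=1$ on every edge. The graph is then
complete at some time, so $\sup_tX^\star_{N,i}(t)\geqslant cN$, and tightness fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss}]
(i) Regard $x_t=\chi_e(t)/\sqrt\varrho$ as an element of $L^2$, with norm $|x_t|\leqslant\sqrt{p_+}$.
With $\ell=\cE(g)$, the covariances of $Z$ and $Z_g$ are the inner products of the elements $x_t$
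and $x_t^{\otimes\ell}$, respectively. Moreover,
\begin{equation}\label{tensor}
x_s^{\otimes\ell}-x_t^{\otimes\ell}=\sum_{j=0}^{\ell-1}
x_s^{\otimes j}\otimes(x_s-x_t)\otimes x_t^{\otimes(\ell-1-j)} .
\end{equation}
Both $|x_s-x_t|^2$ and $|\bar p(s)-\bar p(t)|^2$ are at most $C\mu((s,t])$. So \eqref{Y} and
\eqref{tensor} give the first claim.

Let $r=\sup_{|s-t|\leqslant\delta}|x_s-x_t|$, and note that $r\leqslant C\min(1,\omega(\delta))$.
Index Gaussian processes by the pairs $(s,t)$ with $|s-t|\leqslant\delta$. By \eqref{tensor}, the
squared $L^2$ distance between $Z_g(s)-Z_g(t)$ and $Z_g(s')-Z_g(t')$ is at most
\[
C^2\bigl(|x_s-x_t-x_{s'}+x_{t'}|^2+r^2|x_s-x_{s'}|^2+r^2|x_t-x_{t'}|^2\bigr).
\]
This is the corresponding squared distance for the process $C(Z(s)-Z(t)+rZ'(s)+rZ''(t))$, where
$Z',Z''$ are independent copies of $Z$. The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT}
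states that, of two centered Gaussian processes, the one with smaller $L^2$ increments has the
smaller expected supremum. Since $\E\sup Z\leqslant\omega(T)$, we get
\[
\E\osc(Z_g,\delta)\leqslant C\bigl(\omega(\delta)+r\,\omega(T)\bigr)
\leqslant C(1+\omega(T))\,\omega(\delta).
\]
The middle bound, with $\delta=T$ and $r\leqslant C$, also gives
$\E\sup|Z_g|\leqslant C(1+\omega(T))$. Finally, by \eqref{Y},
\[
\osc(Y_i,\delta)\leqslant C\sum_{g}\bigl(\osc(Z_g,\delta)+\osc(\bar p,\delta)\sup|Z_g|\bigr),
\]
which proves the second claim.

(ii) Put $y(t)=\bar\kappa(t,t_0)/\sqrt{\bar\kappa(t_0,t_0)}$. The kernel $\bar\kappa(s,t)-y(s)y(t)$
is the covariance of $Z$ given $Z(t_0)$, so it is positive semidefinite. Products of positive
semidefinite kernels are positive semidefinite. Hence so is
$\bar\kappa(s,t)^\ell-(y(s)y(t))^{\ell-1}\bar\kappa(s,t)$. By \eqref{Y}, on every finite set of
times $Y_i$ is distributed as $hZ$ plus an independent centered Gaussian process. The claim follows
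from Jensen's inequality on letting the finite set increase to a dense set containing $T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rosenthal}]
(a) Fix $A_1,\dots,A_{j}$ with $j<r$, and let $U$ be their union. Sorting the sets $A$ according to
$Q=A\cap U$ gives
\[
\sum_A\E[u_A\mid x_U]\leqslant V_0+|U|^\ell V_1\leqslant V_0+(\ell r)^\ell V_1 .
\]
Multiply by $u_{A_1}\cdots u_{A_j}$, take expectations, and sum over $A_1,\dots,A_j$. This shows
that the $(j+1)$-th moment of $\sum_Au_A$ is at most $V_0+(\ell r)^\ell V_1$ times the $j$-th.

(b) Let $(\tilde x_f)$ be an independent copy of $(x_f)$, and put
\[
\tilde{\vk h}_A=\sum_{A'\subset A}(-1)^{|A'|}\,\vk h_A(\tilde x_{A'},x_{A\setminus A'}).
\]
Then $\E[\tilde{\vk h}_A\mid x]=\vk h_A$. Exchanging $x_f$ and $\tilde x_f$ changes the sign of
$\tilde{\vk h}_A$ when $f\in A$, and has no effect otherwise. With independent uniform signs
$\epsilon_f$ and $\epsilon_A=\prod_{f\in A}\epsilon_f$, Jensen's inequality therefore gives
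\[
\Bigl\|\,\Bigl|\sum_A\vk h_A\Bigr|\,\Bigr\|_q\leqslant
\Bigl\|\,\Bigl|\sum_A\epsilon_A\tilde{\vk h}_A\Bigr|\,\Bigr\|_q .
\]
Bonami's inequality \cite[Theorem 9.21]{OD} states that
$\|\sum_A\epsilon_Ay_A\|_q^2\leqslant(q-1)^\ell\sum_Ay_A^2$ for real coefficients $y_A$. It extends
to vector coefficients by the triangle inequality in $L^{q/2}$, applied to the sum of the squared
coordinates. So the right side above is at most
$q^{\ell/2}\|\sum_A|\tilde{\vk h}_A|^2\|_{q/2}^{1/2}$. Now apply (a) to the variables
$(x_f,\tilde x_f)$ and the functions $|\tilde{\vk h}_A|^2$. For these, $V_0$ and $V_1$ are at most
$4^\ell$ times their values for $|\vk h_A|^2$.
\end{proof}

\end{document}
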